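\documentclass[12pt]{article}
\usepackage[many]{tcolorbox}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\tcbset{enhanced,breakable,arc=0mm,colframe=white,colback=black!10!white}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\uu}{\mathbf{u}}\newcommand{\ff}{\mathbf{f}}
\newcommand{\CC}{\mathbf{C}}\newcommand{\BB}{\mathbf{B}}
\newcommand{\TT}{\mathbf{T}}\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}\newcommand{\Sb}{\mathbf{S}}
\newcommand{\U}{\mathbf{U}}\newcommand{\V}{\mathbf{V}}
\newcommand{\HH}{\mathbf{H}}\newcommand{\MM}{\mathbf{M}}
\newcommand{\FF}{\mathbf{F}}\newcommand{\RR}{\mathbf{R}}
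\newcommand{\QQ}{\mathbf{Q}}\newcommand{\EE}{\mathbf{E}}
\newcommand{\NN}{\mathbf{N}}\newcommand{\GG}{\mathbf{G}}
\newcommand{\av}{\mathbf{a}}\newcommand{\dv}{\mathbf{d}}
\newcommand{\R}{\mathbb{R}}\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\D}{\mathrm{D}}\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}\newcommand{\e}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\Lip}{Lip}

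\begin{document}

\title{Purely elastic chaos and strange attractors for the Peterlin and Oldroyd-B viscoelastic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Peterlin viscoelastic model in a two- or three-dimensional periodic box, driven by a smooth time-independent force. Combining a two-scale expansion with the Lyapunov--Perron method, we prove that for a suitable force any prescribed finite-dimensional dissipative flow occurs, up to an arbitrarily small $C^1$ error, on an exponentially attracting invariant manifold. In particular, there are strange attractors of arbitrarily large dimension. The result holds without inertia, at arbitrarily small Weissenberg number, and with small or vanishing stress diffusion. It also covers the Oldroyd-B and FENE-P models.
\end{abstract}

\tableofcontents

\section{Introduction}

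A Newtonian fluid that is stirred steadily at a small Reynolds number settles down to a steady state. A polymer solution need not do so. Groisman and Steinberg \cite{GS} observed that it can move chaotically even when inertia is negligible. This phenomenon, called elastic turbulence, is used for mixing in microchannels and is one of the main reasons for the interest in viscoelastic flow models, see \cite{Steinberg}. The aim of this paper is to prove that the standard models do produce sustained chaos without inertia.

We consider dumbbell models in the Peterlin approximation, in which the spring law depends on the trace of the conformation tensor $\CC$. The system reads
\begin{tcolorbox}
\begin{equation}\label{eq:model}
\begin{aligned}
\rho\big(\p_t\uu+(\uu\cdot\na)\uu\big)&=\Div(\eta\D\uu)-\na p+\Div\TT+\ff(x),\\
\p_t\CC+(\uu\cdot\na)\CC&=(\na\uu)\CC+\CC(\na\uu)^\top+\Phi(\tr\CC)\I-\chi(\tr\CC)\CC+\e\Delta\CC,\\
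\Div\uu&=0,\qquad \TT=\psi(\tr\CC)\CC .
\end{aligned}
\end{equation}
\end{tcolorbox}
\noindent It is posed on $\Omega=(\R/2\pi\mathbb{Z})^d$, $d\in\{2,3\}$, with $\int_\Omega\uu\dd x=0$. Here $\eta>0$ is the viscosity, $\e\ge0$ the center-of-mass diffusion and $\rho\geq0$ the density. The case $\rho=0$ is creeping flow. We assume only that the fluid has a stable rest state $c_*\I$, $c_*=s_*/d$. More precisely, $\Phi,\chi,\psi$ are smooth near some $s_*>0$ and
\begin{equation}\label{eq:H}
s_*\chi(s_*)=d\,\Phi(s_*),\quad \psi(s_*)>0,\quad \mu:=\chi(s_*)>0,\quad \mu_1:=(s\chi-d\,\Phi)'(s_*)>0 .
\end{equation}
The model of Brunk, Lu and Luk\'a\v{c}ov\'a-Medvid'ov\'a \cite{BLL} has $\psi=s$, $\Phi=s+a$ and $\chi=s^2+a|s|$ with $a\geq0$. It satisfies \eqref{eq:H} with $s_*=\sqrt d$ and $\mu_1=2\mu$. The Oldroyd-B model (constant coefficients) and the FENE-P model ($\Phi$ constant, $\chi$ and $\psi$ proportional to $(1-s/b)^{-1}$) satisfy \eqref{eq:H} for all positive values of their parameters.

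The mathematical literature on such models is mainly concerned with well-posedness. Global solutions of the diffusive Peterlin model were constructed in \cite{LMN,LMNR} in two dimensions. The three-dimensional case and conditional weak-strong uniqueness were treated in \cite{BLL}. For related models we refer to Lions and Masmoudi \cite{LM}, Masmoudi \cite{Masmoudi}, Constantin and Kliegl \cite{CK}, and Bathory, Bul\'i\v{c}ek and M\'alek \cite{BBM}. For forces that are small in a sufficiently strong norm, the existence of stable steady flows goes back to Guillop\'e and Saut \cite{GuS}.

The evidence for elastic turbulence in these equations is numerical. Purely elastic instabilities were found by linear stability calculations, see, e.g., \cite{LSM,Boffetta}. Unsteady and chaotic flows driven by steady body forces were computed in \cite{Berti,TS,NGT}. Such simulations are delicate, since stress diffusion can alter the chaotic state \cite{GV} and can itself cause an instability near walls \cite{BPK}. We are not aware of an earlier proof of chaos for an inertialess system of the form \eqref{eq:model}.

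Rigorous results on chaos exist for other dissipative equations. Pol\'a\v{c}ik \cite{Polacik} realized prescribed vector fields in scalar parabolic equations. Vakulenko developed this method for Hopfield networks and reaction-diffusion systems \cite{Vak1} and for Marangoni convection \cite{Vak2}. The recent preprint \cite{NSchaos} obtains positive entropy for the steadily forced Navier--Stokes equations. That result concerns inertial chaos: for $\rho=0$ the Newtonian problem is linear and stationary.

We show that \eqref{eq:model} realizes arbitrary finite-dimensional dynamics, including the case $\rho=\e=0$. Elastic turbulence is usually associated with strongly stretched polymers. It is therefore notable that $\|\na\uu\|_\infty$ and $\|\CC-c_*\I\|_\infty$ can be made arbitrarily small, while the entropy of the flow stays bounded from below.

The mechanism is the following. A shear wave with wave number $k$ and shear rate $k^{-1/2}$ creates a mean normal stress of order $k^{-1}$. This stress drives a large-scale flow of order $k^{-1}$. That is just enough to carry the polymers across one wavelength per relaxation time, and so it changes the normal stress at leading order. This feedback is an elastic analogue of the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}. We confine the waves to small cells, which are shaped so that a cell hardly acts on itself. The cells then behave like neurons coupled by the Stokes kernel. The use of neural networks to imitate a vector field is taken from \cite{FN,Vak1}. Our contribution is the construction of such a network in the fluid, with estimates that are uniform down to $\rho=\e=0$.

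The paper is organized as follows. Section 2 collects notation and known tools, and Section 3 contains the main results. In Section 4 we justify the two-scale expansion. Section 5 is devoted to the network of cells. In Section 6 we construct the invariant manifold, and in Section 7 we apply it to strange attractors.

\section{Preliminaries}

All velocity fields on $\Omega$ are divergence free and have zero mean. We write $(\na\uu)_{ij}=\p_ju_i$, $\D\uu=\frac12(\na\uu+\na\uu^\top)$ and $(\Div\FF)_i=\sum_j\p_jF_{ij}$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. For non-integer $s$ we denote by $C^s=B^s_{\infty,\infty}$ the H\"older space, and we fix
\[
\sigma=1/100 .
\]
Let $\mathbb{P}$ be the Leray projection. The operator $\cB=(-\Delta)^{-1}\mathbb{P}\Div$ maps a stress to the Stokes flow that it drives. It satisfies $\cB(q\I)=0$ for scalar $q$, and $\cB(2\D\W)=-\W$ for velocity fields $\W$. On $\R^d$ its kernel, applied to a symmetric matrix $\EE$, is the stresslet
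\begin{equation}\label{eq:Gamma}
\Gamma(x)[\EE]=-C_d\,\frac{x\cdot\EE x-|x|^2\tr\EE/d}{|x|^{d+2}}\,x,\qquad C_2=\frac1{2\pi},\quad C_3=\frac3{8\pi}.
\end{equation}
Near the origin the periodic kernel differs from $\Gamma$ by a smooth function.

We work with solutions defined for all negative times and measure them in norms with fading memory. Given $\gamma>0$, $\theta\in[\gamma/4,\gamma/2]$ and a normed space $E$, we set
\[
\tn{h}_{E,t}=\Big(\int_{-\infty}^te^{-2\theta(t-s)}\|h(s)\|_E^2\dd s\Big)^{1/2}.
\]
We omit $E$ if it is $L^2(\Omega)$ or finite-dimensional. Unless $\theta$ is specified, estimates hold uniformly for $\theta\in[\gamma/4,\gamma/2]$. A map between functions of time is \emph{causal} if its values up to time $t$ depend only on its argument up to time $t$. By Plancherel's theorem, the norm of a causal convolution between Hilbert spaces is at most the supremum of its Laplace symbol over $\re s\ge-\gamma/2$.

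\begin{Lemma}\label{lem:std}
Let $t\geq t_0$.
\begin{enumerate}
\item[(a)] If $\rho\geq0$ and $\rho\p_th-\Delta h=F$, where $h$ has zero mean, then
$\|h(t)\|_{C^{1+\sigma}}\le c(\|h(t_0)\|_{C^{1+\sigma}}+\sup\|F\|_{C^{\sigma-1}})$. The constant does not depend on $\rho$ or $t$. For $\rho=0$ the first term is absent.
\item[(b)] If $\e\ge0$, $\omega>0$, $\|\na\uu\|_\infty\le\omega/2$ and $(\p_t+\uu\cdot\na+\omega-\e\Delta)h=F$, then
$\|h(t)\|_{C^\sigma}\le\|h(t_0)\|_{C^\sigma}+\frac2\omega\sup\|F\|_{C^\sigma}$.
\item[(c)] If $\Pi$ is a Fourier multiplier with a smooth symbol that is homogeneous of degree zero, then
$\|[\uu\cdot\na,\Pi]h\|_{C^\sigma}\le c\|\uu\|_{C^{1+\sigma}}\|h\|_{C^\sigma}$.
\end{enumerate}
\end{Lemma}
Part (a) is the Schauder estimate for the heat equation after rescaling time. Part (b) follows from the Feynman--Kac formula, since characteristics driven by the same Brownian path separate at a rate of at most $\|\na\uu\|_\infty$. Part (c) follows from the paraproduct, remainder and commutator estimates in \cite[Chapter 2]{BCD}.

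A \emph{hyperbolic attractor} of a flow is a compact hyperbolic set without rest points which is the intersection of the forward images of a trapping neighbourhood.

\begin{Lemma}[Structural stability, see \cite{FH}]\label{lem:ss}
Let $\mathcal{K}$ be a hyperbolic attractor of a $C^1$ vector field $X$. Every vector field that is sufficiently $C^1$ close to $X$ has a hyperbolic attractor which is orbit equivalent to $\mathcal{K}$. The time change is close to the identity, so that the topological entropy is at least half that of $\mathcal{K}$.
\end{Lemma}

\section{Main results}

We start with the solution concept. Let $\cX=C^{2+\sigma}\times C^{1+\sigma}$ be the space of pairs consisting of a velocity and a symmetric tensor. For $\rho=0$ only $\CC$ is prescribed initially. In that case initial data are the pairs in $\cX$ for which $\uu$ solves the Stokes problem $\eqref{eq:model}_1$.

\begin{tcolorbox}
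\begin{Definition}
A \emph{strong solution} of \eqref{eq:model} is a distributional solution $(\uu,\CC)$ that is locally bounded in time with values in $\cX$ and continuous in time with values in $L^2(\Omega)$, and for which $\tr\CC$ stays in the interval where the coefficients are smooth.
\end{Definition}
\end{tcolorbox}

Testing the equations for the difference of two strong solutions by that difference, and applying the Gronwall lemma, we obtain
\begin{equation}\label{eq:uniq}
\|(\uu,\CC)(t)-(\tilde\uu,\tilde\CC)(t)\|_2\le C_T\|(\uu,\CC)(0)-(\tilde\uu,\tilde\CC)(0)\|_2,\qquad 0\le t\le T.
\end{equation}
Here $C_T$ depends on the bounds of the two solutions. In particular, strong solutions are unique.

\begin{tcolorbox}
\begin{Theorem}[Realization of arbitrary dynamics]\label{thm:main}
Let $d\in\{2,3\}$, $\eta>0$, $\bar\rho>0$ and assume \eqref{eq:H}. Let $X$ be a smooth vector field on the closed unit ball $\Ball\subset\R^n$ with $X(y)\cdot y<0$ on $\p\Ball$, and let $\delta>0$. Then there are constants $\kappa,\gamma,K,k_0>0$ and smooth time-independent forces
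\[
\ff_k=\Div\boldsymbol{\Sigma}_k,\qquad\|\boldsymbol{\Sigma}_k\|_\infty\le Kk^{-1/2},\qquad k\ge k_0,
\]
with the following property. For all $k\ge k_0$, $0\le\rho\le\bar\rho$ and $0\le\e\le k^{-3}$ there exist an inward pointing vector field $Z\in C^1(\Ball)$ with $\|Z-X\|_{C^1(\Ball)}\le\delta$ and a bounded map $\Theta:\Ball\to C^{3+\sigma}\times C^{2+\sigma}$, bi-Lipschitz with respect to the $L^2$ norm, such that:
\begin{enumerate}
\item[(i)] If $y'=\kappa Z(y)$, then $\Theta(y(t))$ is a strong solution of \eqref{eq:model} with $\ff=\ff_k$.
\item[(ii)] All initial data $(\uu_0,\CC_0)$ in a neighbourhood of $\Theta(\Ball)$ in $\cX$ generate global strong solutions, uniformly bounded in $\cX$. For each of them there is a solution $y:[1,\infty)\to\Ball$ of $y'=\kappa Z(y)$ with
\[
\|(\uu,\CC)(t)-\Theta(y(t))\|_2\le Ce^{-\gamma t/2}\operatorname{dist}_{\cX}\big((\uu_0,\CC_0),\Theta(\Ball)\big),\qquad t\ge1,
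\]
where $C$ does not depend on the data.
\item[(iii)] All these solutions satisfy $\|\uu(t)\|_{W^{1,\infty}}+\|\CC(t)-c_*\I\|_\infty\le Kk^{-1/2}$ for $t\geq0$.
\end{enumerate}
\end{Theorem}
\end{tcolorbox}

\begin{tcolorbox}
\begin{Corollary}[Purely elastic chaos]\label{cor:chaos}
Let $\mathcal{K}$ be a hyperbolic attractor of a smooth flow, with topological entropy $h(\mathcal{K})$. There are $\kappa>0$ and forces $\ff_k$ as above such that, for all $k\ge k_0$, $0\le\rho\le\bar\rho$ and $0\le\e\le k^{-3}$, system \eqref{eq:model} has a compact invariant set with the following properties. The flow on it is orbit equivalent to $\mathcal{K}$, its entropy is at least $\kappa h(\mathcal{K})/2$, and it attracts in $L^2$ all solutions that start in a neighbourhood of it in $\cX$.

In particular, for every $N$ there is a smooth steady force for which the system with $\rho=\e=0$ has an attractor of positive entropy and of dimension at least $N$. There is also such a force with at least $N$ stable steady states.
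\end{Corollary}
\end{tcolorbox}

\begin{Remark}\leavevmode
\begin{itemize}
\item The viscosity and the constitutive functions are arbitrary but fixed. By (iii), $\CC$ is positive definite, and the Reynolds number $\rho\|\uu\|_\infty/\eta$ and the Weissenberg number $\|\na\uu\|_\infty/\mu$ both tend to zero as $k\to\infty$. The time scale $\kappa$ does not depend on $k$.
\item Since $\ff_k\to0$ in $H^{-1}$, a Newtonian fluid driven by $\ff_k$ converges to a unique steady state for large $k$. The chaos is thus due to elasticity alone. There is no conflict with the small data theory, because $\|\ff_k\|_\infty$ grows like $k^{1/2}$.
\item The equations of \cite{BLL} correspond to $d=3$, $\rho=1$ and $\e>0$. If $\rho=0$, a dilation of space shows that any prescribed $\e>0$ is admissible in a sufficiently large box.
\item The force is constructed for the purpose, and the attraction is local. We make no claim about a given flow, such as Kolmogorov flow, or about the spectra of developed elastic turbulence.
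\end{itemize}
\end{Remark}

\begin{Remark}
The parameters of the proof are chosen in the following order: an approximation of $X$ and then the rate $\gamma$ (Section~\ref{sec:LP}), the network (Section~\ref{sec:design}), the shape and size of the cells (Section~\ref{sec:cells}), and finally $k$ (Section~\ref{sec:two}). We present these steps in the reverse order.
\end{Remark}

\section{Two-scale expansion}\label{sec:two}

We set $\CC=c_*(\I+\BB)$ and divide $\eqref{eq:model}_1$ by $\eta/2$, keeping the names $\rho,\bar\rho,p,\ff$. The isotropic stress is absorbed in the pressure. This gives
\begin{equation}\label{eq:B}
\begin{aligned}
\rho\big(\p_t\uu+\Div(\uu\otimes\uu)\big)-\Delta\uu+\na p&=\beta\Div\BB+\Div\NN_1(\BB)+\ff,\\
\p_t\BB+(\uu\cdot\na)\BB+\cL\BB-\e\Delta\BB&=2\D\uu+(\na\uu)\BB+\BB(\na\uu)^\top+\NN_2(\BB),
\end{aligned}
\end{equation}
with $\beta=2c_*\psi(s_*)/\eta>0$. The map $\cL$ multiplies trace-free matrices by $\mu$ and multiples of $\I$ by $\mu_1$. Since the coefficients depend only on the trace,
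\begin{equation}\label{eq:N}
\NN_i(\BB)=(\tr\BB)\,\NN_i'(\BB)\quad\text{with smooth functions }\NN_i'\text{ such that }\NN_i'(0)=0 .
\end{equation}
We put $\lambda=\mu+\beta$ and always assume
\[
\gamma\le\min\{1,\mu,\mu_1,\lambda/3,1/\bar\rho\},\qquad0\le\rho\le\bar\rho,\qquad0\le\e\le k^{-3}.
\]
Constants denoted by $c$, and lower bounds on $k$, never depend on $k,\rho,\e,\theta$ or $t$.

\subsection{Linear estimates}

For $m\in\{1,2\}$ we use the H\"older norms at the scale $1/k$,
\[
|h|_m=\sum_{l\le m}k^{-l}\big(\|\na^lh\|_\infty+k^{-\sigma}[\na^lh]_{\sigma}\big),
\]
where $[\cdot]_\sigma$ is the H\"older seminorm. They satisfy $|h_1h_2|_m\le c|h_1|_m|h_2|_m$. Consider, for $t\in\R$, the linear system
\begin{equation}\label{eq:lin}
\begin{aligned}
\rho\p_t\W-\Delta\W+\na p&=\beta\Div\Sb+\Div\FF_1,\qquad\Div\W=0,\\
\p_t\Sb+(\uu\cdot\na)\Sb+\cL\Sb-\e\Delta\Sb&=2\D\W+\FF_2,
\end{aligned}
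\end{equation}
with symmetric $\Sb$ and $\FF_2$. In order to treat initial value problems later on, we allow $(\W,\Sb)$ to have a prescribed \emph{jump} $h=(h_1,h_2)$ at $t=0$. If $\rho=0$, only the jump $h_2$ of $\Sb$ is prescribed and we set $h_1=0$.

\begin{Lemma}\label{lem:lin}
Let $\e+k^\sigma\sup_t|\na\uu|_m$ be smaller than a suitable constant. If the right-hand side of \eqref{eq:holder} is finite, then \eqref{eq:lin} has a unique solution bounded in $C^{m+1+\sigma}\times C^{m+\sigma}$. It depends causally on the data and satisfies
\begin{equation}\label{eq:holder}
\sup_t\big(|\na\W|_m+|\Sb|_m\big)\le ck^\sigma\Big(\sup_t\big(|\FF_1|_m+|\FF_2|_m\big)+|\na h_1|_m+|h_2|_m\Big),
\end{equation}
\begin{multline}\label{eq:energy}
\sqrt\rho\,\|\W(t)\|_2+\|\Sb(t)\|_2+\tn{\na\W}_t+\tn{\Sb}_t+\sqrt\e\,\tn{\na\Sb}_t\\
\le c\big(\tn{\FF_1}_t+\tn{\FF_2}_t+1_{t\ge0}\,e^{-\theta t}\|h\|_2\big).
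\end{multline}
\end{Lemma}

\begin{proof}
We test by $2\W$ and $\beta\Sb$. The energy $E=\rho\|\W\|_2^2+\frac\beta2\|\Sb\|_2^2$ satisfies
\[
E'+2\|\na\W\|_2^2+\beta(\cL\Sb,\Sb)+\beta\e\|\na\Sb\|_2^2=-2(\FF_1,\na\W)+\beta(\FF_2,\Sb).
\]
By the choice of $\gamma$ we have $2\theta E\le\|\na\W\|_2^2+\frac\beta2(\cL\Sb,\Sb)$. Multiplication by $e^{2\theta t}$ and integration yield \eqref{eq:energy} and uniqueness.

The initial value problem is solvable by iteration on short time intervals. Indeed, $\Sb\mapsto\na\W$ is bounded in $L^\infty(C^{m+\sigma})$, and solving the second equation gains the length of the interval. The solution on $\R$ is obtained from zero data at times $t_0\to-\infty$, once \eqref{eq:holder} is known.

To prove \eqref{eq:holder} we use an effective velocity and a commutator, in the spirit of \cite{LM,CS}. Set $\V=\W-\beta\cB\Sb$ and $\Pi=-2\D\cB$. Then $2\D\W=2\D\V-\beta\Pi\Sb$, and
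\begin{align*}
\rho\p_t\V-\Delta\V&=\mathbb{P}\Div\FF_1-\rho\beta\big(\cB\FF_2-\W-\mu\cB\Sb+\e\Delta\cB\Sb-\cB((\uu\cdot\na)\Sb)\big),\\
(\p_t+\uu\cdot\na+\lambda-\e\Delta)\Pi\Sb&=2\D\V+\Pi\FF_2+[\uu\cdot\na,\Pi]\Sb,\\
(\p_t+\uu\cdot\na+\cL-\e\Delta)\Sb&=2\D\V-\beta\Pi\Sb+\FF_2 .
\end{align*}
Let $M=\sup_t(\|\na\W\|_{C^\sigma}+\|\Sb\|_{C^\sigma})$, and let $M_0$ be the corresponding norm of $(\FF_1,\FF_2,\na h_1,h_2)$. Interpolation and \eqref{eq:energy} give $\rho(\|\W\|_\infty+\|\cB\Sb\|_\infty)\le\delta'M+c(\delta')M_0$ for any $\delta'>0$. Moreover, $(\uu\cdot\na)\Sb=\sum_j\p_j(u_j\Sb)$. We apply Lemma~\ref{lem:std} to the three equations in turn, splitting the last one into its trace and its trace-free part. The result is
\[
M\le c(\delta')M_0+c\big(\delta'+\e+\sup_t\|\uu\|_{C^{1+\sigma}}\big)M ,
\]
and hence $M\le cM_0$. Finally, we apply this bound to $k^{-l}\na^l(\W,\Sb)$ for $l\le m$. The additional terms from differentiating $(\uu\cdot\na)\Sb$ are bounded in $C^\sigma$ by $ck^\sigma|\na\uu|_m\sum_{l\le m}k^{-l}\|\na^l\Sb\|_{C^\sigma}$ and can be absorbed. This gives \eqref{eq:holder}.
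\end{proof}

Let $\cG(\FF_1,\FF_2)$ denote the velocity $\W$ in \eqref{eq:lin} for $\uu=0$, $\e=0$ and $h=0$. We abbreviate $\cG\FF=\cG(0,\FF)$. Since $\cG$ commutes with Fourier multipliers, \eqref{eq:energy} implies
\begin{equation}\label{eq:weak}
\tn{\cG(\FF_1,\FF_2)}_t\le c\big(\tn{\FF_1}_{H^{-1},t}+\tn{\FF_2}_{H^{-1},t}\big).
\end{equation}

\subsection{Response of a shear wave}

For a bounded real function $w$ of time we define
\[
z[w](t)=\int_0^\infty\exp\Big(-\lambda s-\ii\int_{t-s}^tw\Big)\dd s,\qquad\cF[w]=\re z[w]-\beta|z[w]|^2 .
\]
Thus $z[w]$ is the bounded solution of $z'+(\lambda+\ii w)z=1$, and $|z|\le1/\lambda$. It will be the amplitude of the shear stress in a wave that is crossed with speed $w$, and $\cF[w]$ will be the source of the mean normal stress. We also set
\[
\cM w(t)=\int_0^\infty e^{-\lambda s/3}|w(t-s)|\dd s,\quad\text{so that}\quad\cM w(t)+\tn{\cM w}_t\le c\tn{w}_t .
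\]
The constants in this subsection depend only on $\lambda$ and $\beta$.

\begin{Lemma}\label{lem:F}
Pointwise in time, we have
\[
|\cF[w]|\le c,\qquad|D\cF[w]w_1|\le c\,\cM w_1,\qquad|D^2\cF[w](w_1,w_2)|\le c\,\cM w_1\,\cM w_2 .
\]
Consequently,
\begin{equation}\label{eq:second}
\big|(\cF[w+e]-\cF[w])-(\cF[\tilde w+\tilde e]-\cF[\tilde w])\big|\le c\big(\cM(e-\tilde e)+\cM e\;\cM(w-\tilde w)\big).
\end{equation}
For a constant $b$ we have $\cF[b]=g(b):=\mu/(\lambda^2+b^2)$. The derivative $L_b:=D\cF[b]$ is the causal convolution with symbol
\begin{equation}\label{eq:Lb}
L_b(s)=-\frac{s+2\mu}{\lambda^2+b^2}\cdot\frac{b}{(s+\lambda)^2+b^2}.
\end{equation}
\end{Lemma}

\begin{proof}
The bounds follow by differentiating under the integral, since $\int_{t-s}^t|w_i|\le e^{\lambda s/3}\cM w_i(t)$. The equation for $z$ gives $\cF=(\mu+\frac12\p_t)|z|^2$. At $w=b$ we have $z=(\lambda+\ii b)^{-1}$, and the derivative of $|z|^2$ is the convolution with $-2(\lambda^2+b^2)^{-1}e^{-\lambda t}\sin bt$. This proves the two formulas.
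\end{proof}

\subsection{Ansatz and a priori estimates}

A \emph{cell} consists of a nonzero real amplitude $A_j\in C_c^\infty((-\pi,\pi)^d)$, a wave vector $\xi_j\ne0$ and a unit vector $\tau_j\perp\xi_j$. We fix finitely many cells with disjoint supports and a smooth velocity field $\W_0(x)$. We write
\[
\alpha=k^{-1/2},\quad n_j=\frac{\xi_j}{|\xi_j|},\quad\EE_j=\tau_j\otimes n_j+n_j\otimes\tau_j,\quad\zeta_j=e^{\ii k\xi_j\cdot x},\quad\GG=-\frac{2\lambda}\mu\D\W_0 .
\]
Note that $\cG(\GG,0)=\frac\mu\lambda\cB\GG=\W_0$. The force in \eqref{eq:B} is
\begin{equation}\label{eq:force}
\ff_k=\Div\Big(-\alpha\sum_jA_j\cos(k\xi_j\cdot x)\EE_j+\alpha^2\GG\Big).
\end{equation}

At first we treat the speeds across the waves as given inputs. Let $\cV$ be the set of families $v=(v_j(t,x))_j$ with $\|v_j(t)\|_{W^{1,\infty}}\le k^{3\sigma}$ for a.e.\ $t$. We measure inputs in the norm
\[
\|v\|_*=\sum_j\big(\|v_j\|_{L^2(\varphi_j)}+k^{-1/4}\|v_j\|_{H^1}\big),\qquad\varphi_j=A_j^2\Big/\!\int_\Omega A_j^2\dd x .
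\]
Let $\cJ$ be a standard mollifier in $x$ at the scale $1/k$. For $v\in\cV$ we set $z_j=z[\cJ v_j]$, pointwise in $x$, and
\begin{align*}
\HH&=\sum_j\re(A_jz_j\zeta_j)\EE_j,&\MM_j&=\re\big(A_j(1-\beta z_j)\zeta_j\big)\,\tau_j\otimes n_j,&\MM&=\sum_j\MM_j,\\
\boldsymbol{\Psi}&=-\sum_j\frac{\MM_j-\MM_j^\top}{k^2|\xi_j|^2},&\U&=\Div\boldsymbol{\Psi},&\MM'&=\na\U-\MM .
\end{align*}
The field $\U$ is divergence free, because $\boldsymbol{\Psi}$ is skew-symmetric. The part of $\na\U$ in which both derivatives fall on $\zeta_j$ is exactly $\MM$. We look for solutions of the form
\begin{equation}\label{eq:ansatz}
\uu=\alpha\U+\alpha^2\W,\qquad\BB=\alpha\HH+\alpha^2\Sb .
\end{equation}
The leading part of the upper convected terms is $\alpha^2\QQ$, where
\begin{equation}\label{eq:Q}
\QQ=\MM\HH+\HH\MM^\top=\sum_jA_j^2\Big(\cF[\cJ v_j]+\re\big((1-\beta z_j)z_j\zeta_j^2\big)\Big)\tau_j\otimes\tau_j .
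\end{equation}
We require $(\W,\Sb)$ to solve \eqref{eq:lin} with $\uu$ from \eqref{eq:ansatz} and with
\begin{equation}\label{eq:WS}
\FF_1=\GG+\RR_1,\qquad\FF_2=\QQ+\RR_2,
\end{equation}
where the remainders are
\begin{align*}
\RR_1&=\alpha^{-1}\big(\MM'+\MM'^\top-\rho\p_t\boldsymbol{\Psi}\big)+\alpha^{-2}\big(\NN_1(\BB)-\rho\,\uu\otimes\uu\big),\\
\RR_2&=\alpha^{-1}\big(\MM'+\MM'^\top+\e\Delta\HH\big)+\alpha^{-2}\big((\na\uu)\BB+\BB(\na\uu)^\top+\NN_2(\BB)\big)-\QQ\\
&\quad-\alpha^{-1}\sum_j\re\Big(\Big[\uu\cdot\na(A_jz_j)+\ii\,\xi_j\cdot\big((1-\cJ)\W+\alpha^{-1}\U\big)A_jz_j\Big]\zeta_j\Big)\EE_j .
\end{align*}
The reason for this choice is the following pair of identities:
\[
\MM+\MM^\top+\beta\HH=\sum_jA_j\re(\zeta_j)\EE_j,\qquad
\p_t\HH+\cL\HH-\MM-\MM^\top=-\sum_j\re\big(\ii(\cJ v_j)A_jz_j\zeta_j\big)\EE_j .
\]
We insert \eqref{eq:ansatz} in \eqref{eq:B} and use these identities together with $\Delta\U=\Div(2\D\U)$ and $k\uu=\W+\alpha^{-1}\U$. It follows that
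\begin{equation}\label{eq:closure}
(\uu,\BB)\text{ solves \eqref{eq:B} with }\ff=\ff_k,\text{ provided that }v_j=\xi_j\cdot\W\text{ for all }j.
\end{equation}

Next we estimate the remainders. Let $\cW_m$ be the set of pairs $(\W,\Sb)$ with $|\na\W|_m+|\Sb|_m\le k^{2\sigma}$ for a.e.\ $t$. For two choices of $(v,\W,\Sb)\in\cV\times\cW_m$, a hat denotes the difference of the corresponding quantities.

\begin{Lemma}\label{lem:rem}
For large $k$ we have, on $\cV\times\cW_m$,
\begin{gather*}
|\na\uu|_m+|\BB|_m\le c\alpha,\qquad|\QQ|_m\le c,\qquad|\RR_i|_m\le ck^{-2/5},\\
\tn{\hat\RR_i}_t\le ck^{-2/5}\big(\tn{\na\hat\W}_t+\tn{\hat\Sb}_t+\tn{\hat v}_{H^1,t}\big),\qquad
\tn{\hat\QQ}_t+k^{3/4}\tn{\hat\U}_t\le c\tn{\hat v}_{*,t}.
\end{gather*}
Moreover, the averaged source $\bar\QQ[v]=\sum_jA_j^2\cF[v_j]\,\tau_j\otimes\tau_j$ satisfies
\[
\tn{\QQ-\bar\QQ}_{H^{-1},t}\le ck^{-2/5},\qquad\tn{\hat\QQ-\hat{\bar\QQ}}_{H^{-1},t}\le ck^{-2/5}\tn{\hat v}_{H^1,t}.
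\]
\end{Lemma}

\begin{proof}
We have $\|\na^l\cJ v\|_\infty\le ck^{l-1+3\sigma}$ for $l\ge1$. Differentiating the equation for $z$, we find by induction that $\|\na^lz\|_\infty\le ck^{l-1+3\sigma}$. In particular $|z|_m\le c$. The function $k(1-\cJ)\W$ is a weighted average of translates of $\na\W$. Hence the list
\[
\Xi=\big(\W,\ \na\W,\ k(1-\cJ)\W,\ \Sb,\ z,\ \na z,\ k^{-1}\na^2z,\ \p_tz\big)
\]
satisfies $|\Xi|_m\le ck^{3\sigma}$. The difference $\hat z=z-\tilde z$ solves $(\p_t+\lambda+\ii\cJ v)\hat z=-\ii(\cJ\hat v)\tilde z$, so that $|\hat z|\le c\,\cM\cJ\hat v$. Differentiating this equation at most twice, we obtain
\[
\tn{\hat\Xi}_t\le ck^{3\sigma}\big(\tn{\na\hat\W}_t+\tn{\hat\Sb}_t+\tn{\hat v}_{H^1,t}\big).
\]

Call an expression affine if it is real affine in $\Xi$, with coefficients bounded in $|\cdot|_m$. The quantities $\HH$, $\MM$, $k\MM'$, $k\U$, $k\uu$, $k^2\p_t\boldsymbol{\Psi}$ and $k^{-2}\Delta\HH$ are affine. So is $k^2A_j\,\xi_j\cdot\U$, because the supports are disjoint and $\tau_j\cdot\na\zeta_j=0$. Furthermore,
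\[
\alpha^{-2}(\na\uu)\BB-\MM\HH=\MM'\HH+\alpha(\na\U)\Sb+\alpha(\na\W)\HH+\alpha^2(\na\W)\Sb .
\]
Recall that $\e k^3\le1$. Thus $\alpha^{-1}\RR_i$ is the sum of a polynomial of degree two in $\Xi$, with coefficients bounded in $|\cdot|_m$, and of $\alpha^{-3}\NN_i(\BB)$. By \eqref{eq:N} and $\tr\HH=0$, the latter term equals $(\tr\Sb)\,\alpha^{-1}\NN_i'(\alpha(\HH+\alpha\Sb))$. This is $\tr\Sb$ times a uniformly smooth function of the bounded quantity $\HH+\alpha\Sb$. Since $\alpha k^{6\sigma}\le k^{-2/5}$, both bounds for $\RR_i$ follow.

The bounds for $\na\uu$, $\BB$ and $\QQ$ are now immediate. For $\hat\QQ$ we use $\|A_j\cJ\hat v_j\|_2\le\|A_j\hat v_j\|_2+ck^{-1}\|\na\hat v_j\|_2$. For $\hat\U$ we use that $k\U$ depends only on $z$ and $k^{-1}\na z$. Finally, the oscillating term in \eqref{eq:Q} is estimated by $\|q\zeta_j^2\|_{H^{-1}}\le ck^{-1}\|q\|_{H^1}$, valid for $q$ supported in the cell. The term $\cF[\cJ v_j]-\cF[v_j]$ is estimated by Lemma~\ref{lem:F} with $e=(\cJ-1)v_j$, where $\|e\|_\infty\le ck^{-1+3\sigma}$ and $\|\hat e\|_2\le ck^{-1}\|\na\hat v_j\|_2$.
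\end{proof}

\subsection{Limit passing}

\begin{Proposition}\label{prop:avg}
Let $k$ be large, and fix a jump with $|\na h_1|_m+|h_2|_m\le1$. For each $v\in\cV$, problem \eqref{eq:lin}, \eqref{eq:WS} has a unique solution $(\W^h,\Sb^h)[v]\in\cW_m$. It depends causally on $v$. For two inputs we have
\begin{align}
\sqrt\rho\,\|\hat\W(t)\|_2+\|\hat\Sb(t)\|_2+\tn{\na\hat\W}_t+\tn{\hat\Sb}_t&\le ck^{2\sigma}\tn{\hat v}_{*,t},\label{eq:strongLip}\\
\tn{\hat\W-\cG\hat{\bar\QQ}}_t&\le ck^{-3/20}\tn{\hat v}_{*,t}.\label{eq:weakLip}
\end{align}
If we compare instead the jumps $h$ and $0$ for the same input, the left-hand side of \eqref{eq:strongLip} is at most $C(k)1_{t\geq0}e^{-\theta t}\|h\|_2$. For $h=0$ we omit the superscript, and we have
\begin{equation}\label{eq:weakC0}
\tn{\W[v]-\W_0-\cG\bar\QQ[v]}_t\le ck^{-2/5}.
\end{equation}
\end{Proposition}

\begin{proof}
Given $(\W,\Sb)\in\cW_m$, we compute $\uu,\FF_1,\FF_2$ from \eqref{eq:ansatz} and \eqref{eq:WS}, and we let $(\W^+,\Sb^+)$ solve \eqref{eq:lin}. Lemmas~\ref{lem:lin} and \ref{lem:rem} give $|\na\W^+|_m+|\Sb^+|_m\le ck^\sigma$. Hence $\cW_m$ is mapped into itself.

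For two arguments $(v,\W,\Sb)$ we set
\[
V=\tn{\hat v}_{*,t},\qquad P_0=\tn{\hat\W}_t,\qquad P_1=\tn{\na\hat\W}_t+\tn{\hat\Sb}_t .
\]
Let $P_0^+=\tn{\hat\W^+}_t$, and let $P_1^+$ be the left-hand side of \eqref{eq:energy} for $(\hat\W^+,\hat\Sb^+)$. This difference solves \eqref{eq:lin} without a jump and with the additional source $-(\hat\uu\cdot\na)\tilde\Sb^+$. Since $\|\na\tilde\Sb^+\|_\infty\le k^{1+2\sigma}$ and $k\hat\uu=\hat\W+\alpha^{-1}\hat\U$, the norm of that source is at most $c(k^{2\sigma}P_0+V)$. Using also $\tn{\hat v}_{H^1,t}\le k^{1/4}V$, we obtain
\begin{equation}\label{eq:P1}
P_1^+\le c\big(V+k^{2\sigma}P_0+k^{-2/5}P_1\big).
\end{equation}
The coefficient of $P_0$ is not small. However, the transport term is small in $H^{-1}$. Apart from the contribution of the jump, which cancels in differences,
\begin{equation}\label{eq:repr}
\W^+-\W_0-\cG\bar\QQ=\cG\Big(\RR_1,\ \RR_2+\QQ-\bar\QQ-\sum_j\p_j(u_j\Sb^+)+\e\Delta\Sb^+\Big).
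\end{equation}
We have $\|\uu\|_\infty\le ck^{-1+2\sigma}$, $\|\Sb^+\|_\infty\le k^{2\sigma}$ and $\e\tn{\na\hat\Sb^+}_t\le\sqrt\e P_1^+$. Therefore \eqref{eq:weak} and Lemma~\ref{lem:rem} yield
\begin{equation}\label{eq:P0}
\tn{\hat\W^+-\cG\hat{\bar\QQ}}_t\le ck^{-2/5}\big(P_1+P_1^++k^{1/4}V\big).
\end{equation}
Since $\tn{\cG\hat{\bar\QQ}}_t\le cV$, estimates \eqref{eq:P1} and \eqref{eq:P0} combine to
\[
P_0^++k^{-1/4}P_1^+\le cV+ck^{-3/20}\big(P_0+k^{-1/4}P_1\big).
\]
For fixed $v$ the map is thus a contraction on every interval $(-\infty,t]$. The set $\cW_m$ is complete in this metric, so there is a unique fixed point, and it is causal. For fixed points we get $P_0\le cV$. Then \eqref{eq:P1} gives \eqref{eq:strongLip}, and \eqref{eq:P0} gives \eqref{eq:weakLip}. Estimate \eqref{eq:weakC0} follows from \eqref{eq:repr}. Finally, by \eqref{eq:energy} the contractions for the jumps $h$ and $0$ differ by at most $c1_{t\ge0}e^{-\theta t}\|h\|_2$. This gives the assertion on the jump.
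\end{proof}

Since $\cW_2\subset\cW_1$, the solution for $h=0$ does not depend on $m$. We define the feedback map
\[
\cN^h_j[v]=\xi_j\cdot\W^h[v],
\]
and write $\cN$ when $h=0$. Its values are bounded by $ck^{2\sigma}$ in $W^{1,\infty}$, so it maps $\cV$ into itself. The map $\cN$ commutes with translations in time. By \eqref{eq:closure}, each fixed point of $\cN$ yields a strong solution of \eqref{eq:model}. The same holds on $t>0$ for fixed points of $\cN^h$.

\section{Networks of shear cells}

The goal of this section is to choose the cells so that $\cN$ imitates a Hopfield network. We write $\langle q\rangle_j=\int q\varphi_j\dd x$ and
\[
\cF_j[v]=\langle\cF[v_j]\rangle_j,\qquad\cI=(\p_t+\lambda)^{-1}.
\]
Inverses of this kind are always causal convolutions.

\begin{Definition}
A causal map $\mathcal{A}$ on $\cV$ is called \emph{$\delta$-small} if
\[
\tn{\mathcal{A}[v]}_{*,t}\le\delta\quad\text{and}\quad\tn{\mathcal{A}[v]-\mathcal{A}[\tilde v]}_{*,t}\le\delta\tn{v-\tilde v}_{*,t}\qquad\text{for all }t\text{ and all }v,\tilde v\in\cV.
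\]
If $\mathcal{A}$ has only some of the components of an input, only those enter the norm.
\end{Definition}

Functions of time alone are regarded as inputs that are constant in $x$. For large $k$, the norm of such a component agrees with its modulus up to a factor $2$. By Lemma~\ref{lem:F}, each $\cF_j$ is $c$-small with $c$ independent of the cells.

\subsection{Cells without self-interaction}\label{sec:cells}

The kernel $\Gamma$ is singular. Hence a small round cell of fixed strength acts much more strongly on itself than on the other cells. We avoid this by dividing each cell into thin layers on many different scales.

\begin{Lemma}\label{lem:layer}
Let $\tau\perp n$ be unit vectors, and let $r,\delta'>0$. There is a probability density $\phi$ on $\R^d$, with $\sqrt\phi$ smooth and supported in $\{|x|<r\}$, such that the operator
$q\mapsto n\cdot\Gamma[\tau\otimes\tau]*(\phi q)$
has norm at most $\delta'$ in $L^2(\phi)$.
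\end{Lemma}

\begin{proof}
We may assume $\tau=e_1$ and $n=e_d$. The convolution has the symbol $-\ii K_1^2K_d/|K|^4$, where $K=(K',K_d)$. Its inverse Fourier transform with respect to $K_d$ is $K_1^2x_de^{-|K'||x_d|}/(4|K'|)$. This is bounded in modulus by $H(|K'|x_d)$, where $H(s)=|s|e^{-|s|}$.

Let $\omega_0$ be a probability density with $\sqrt{\omega_0}\in C_c^\infty(1,2)$, and put
\[
\omega(s)=\frac1M\sum_{l=M+1}^{2M}4^l\omega_0(4^ls).
\]
The distance between points in two layers $l<l'$ lies in $[4^{-l}/2,\,2\cdot4^{-l}]$. Hence, uniformly in $K'$,
\[
\iint H\big(|K'|(s-s')\big)^2\omega(s)\omega(s')\dd s\dd s'\le\frac1M+\frac2M\sum_{l\in\mathbb{Z}}\ \sup_{1/2\le s\le2}H(4^{-l}|K'|s)^2\le\frac cM .
\]
By Plancherel's theorem in $x'$ and the Hilbert--Schmidt bound in $x_d$, the operator with the weight $\omega(x_d)$ has norm at most $cM^{-1/2}$ in $L^2(\omega)$. Now take $\phi=\phi'(x')\omega(x_d)$, where $\phi'$ is a fixed probability density with smooth square root and support in $\{|x'|<r/2\}$. The norm in $L^2(\phi)$ is at most $c\|\phi'\|_\infty M^{-1/2}$. It remains to choose $M$ large.
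\end{proof}

\begin{Proposition}\label{prop:point}
Let finitely many distinct points $x_j\in\R^d$ be given, together with vectors $\xi_j\neq0$, unit vectors $\tau_j\perp\xi_j$, strengths $s_j>0$ and numbers $b_j^\circ\in\R$. For every $\delta_1>0$ there are amplitudes $A_j$ and a field $\W_0$ such that $\cN-\cN^\circ$ is $\delta_1$-small for all large $k$, where
\[
\cN_j^\circ[v]=b_j^\circ+\sum_{l\ne j}s_l\;\xi_j\cdot\Gamma(x_j-x_l)[\tau_l\otimes\tau_l]\;\cI\cF_l[v].
\]
The Lipschitz bound also holds for $\cN^h-\cN^\circ$.
\end{Proposition}

\begin{proof}
Let $\phi_j$ be the density from Lemma~\ref{lem:layer} for $(\tau_j,n_j)$, translated to $x_j$. Consider the operators
\[
T_{jl}:L^2(\phi_l)\to L^2(\phi_j),\qquad T_{jl}q=s_l\,\xi_j\cdot\Gamma[\tau_l\otimes\tau_l]*(\phi_lq).
\]
For $j=l$ their norm is $O(\delta')$. For $j\ne l$ they differ by $O(r)$ from $q\mapsto s_l\,\xi_j\cdot\Gamma(x_j-x_l)[\tau_l\otimes\tau_l]\int q\phi_l$. We fix $r$ and $\delta'$ small. Then we shrink the whole configuration by setting
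\[
A_j(x)^2=\frac{s_j}{\beta\ell}\,\phi_j(x/\ell),\qquad0<\ell\ll1 .
\]
The supports lie in disjoint balls. So there is a smooth velocity field $\W_0$ that equals $b_j^\circ\xi_j/|\xi_j|^2$ on the support of $A_j$.

By \eqref{eq:lin}, the symbol of $\cG$ is that of $\beta\cB$ multiplied by $|K|^2/D$, where
\[
D=\rho s(s+\mu)+(s+\lambda)|K|^2,\qquad K\in\mathbb{Z}^d\setminus\{0\}.
\]
For $\re s\ge-\gamma/2$, the real part of $D/(s+\mu)=\rho s+|K|^2(1+\frac\beta{s+\mu})$ is at least $|K|^2/2$. Therefore
\[
\Big|\frac{|K|^2}D-\frac1{s+\lambda}\Big|=\frac{\rho|s||s+\mu|}{|s+\lambda||D|}\le\frac c{|K|^2}.
\]
Thus $\cG-\beta\cI\cB$ is bounded from $H^{-1}$ to $H^1$, and hence from $L^{6/5}$ to $L^6$. By H\"older's inequality, its norm in $L^2$ of a ball of radius $O(\ell)$ is $O(\ell^{2d/3})$. The smooth part of the periodic kernel of $\cB$ contributes $O(\ell^d)$. Since $\Gamma$ is homogeneous of degree $1-d$, we conclude that the operator
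\[
q\mapsto\xi_j\cdot\cG(A_l^2q\,\tau_l\otimes\tau_l)\quad\text{from }L^2(\varphi_l)\text{ to }L^2(\varphi_j)
\]
equals $\cI T_{jl}+O(\ell^{2d/3-1})$ in the variable $x/\ell$. We fix $\ell$ small.

The $L^2(\varphi_j)$ parts of the required estimates now follow from Lemma~\ref{lem:F}, \eqref{eq:weakLip} and \eqref{eq:weakC0} for large $k$. The $H^1$ parts are $O(k^{-1/4+2\sigma})$, by \eqref{eq:strongLip} and the definition of $\cW_m$.
\end{proof}

\subsection{Choice of the network}\label{sec:design}

We use $N$ \emph{main cells}, with
\[
x_i=i\,e_1,\qquad\tau_i=e_1,\qquad\xi_i=n_i=e_d,\qquad i=1,\dots,N.
\]
Since $\Gamma(x)[\EE]$ is parallel to $x$, they do not act on each other in $\cN^\circ$. They communicate through further cells, which we call \emph{relays} and index by $r$. For any two cells let
\[
\Gamma_{jl}=n_j\cdot\Gamma(x_j-x_l)[\tau_l\otimes\tau_l].
\]
The next two lemmas show that relays can produce any coupling matrix, as well as a slow response in time.

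\begin{Lemma}\label{lem:span}
The matrices $(\Gamma_{ir}\Gamma_{rj})_{i,j\le N}$ span $\R^{N\times N}$ as $x_r$ ranges over $\R^d\setminus\{x_1,\dots,x_N\}$ and $(\tau_r,n_r)$ ranges over the orthonormal pairs.
\end{Lemma}

\begin{proof}
Let $(m_{ij})$ be orthogonal to all these matrices. For a point $x$ distinct from the $x_i$, set
\[
\Lambda_x(\EE)=\sum_{i,j}m_{ij}\big(e_d\cdot\Gamma(x_i-x)[\EE]\big)\,\Gamma(x-x_j)[e_1\otimes e_1]\in\R^d .
\]
By assumption, the quadratic polynomial $\tau\mapsto\Lambda_x(\tau\otimes\tau)$ is parallel to $\tau$. Hence it has the form $(l\cdot\tau)\tau$ for some $l\in\R^d$. Taking the Laplacian in $\tau$ gives $l=\Lambda_x(\I)=0$. Thus $\Lambda_x(\EE)=0$ for all symmetric $\EE$.

Fix $i$, write $x=x_i+w$, and let $\V(w)=\sum_{j\ne i}m_{ij}\Gamma(x-x_j)[e_1\otimes e_1]$. We choose $\EE=e_1\otimes e_d+e_d\otimes e_1$ and take the exterior product of $\Lambda_x(\EE)=0$ with $w$. This removes all terms with $j=i$. By \eqref{eq:Gamma},
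\[
w_1w_d^2\,|w|^{-d-2}\;w\wedge\V(w)\quad\text{extends analytically to }w=0 .
\]
Let $P$ be a homogeneous Taylor polynomial of a component of $w\wedge\V$. It follows that $w_1w_d^2P=|w|^{d+2}P'$ with a polynomial $P'$.

If $d=3$, then $P=0$, because $|w|$ is not a rational function. If $d=2$, then $|w|^4$ divides $P$. Moreover, $\V$ solves the homogeneous Stokes system near $0$, with a harmonic pressure $q$. So $\Delta(w\wedge\V)=w\wedge\na q+2\na\wedge\V$ is harmonic, and $\Delta^2P=0$. In the Fischer inner product, $\Delta^2$ is the adjoint of multiplication by $|w|^4$. Hence again $P=0$.

Consequently, $\V$ is parallel to $w$ near $0$. Since it is divergence free, $|w|^{d-1}|\V|$ is constant along rays. As $\V$ is bounded, it vanishes near $0$, and by analyticity it vanishes everywhere. Its singularities at the points $x_j$ show that $m_{ij}=0$ for $j\ne i$. Thus $(m_{ij})$ is diagonal. The singularity of $\Lambda_x(\EE)$ at $x_i$ then gives $m_{ii}=0$.
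\end{proof}

\begin{Lemma}\label{lem:filter}
The function $\gamma/(s+\gamma)$ is a uniform limit on $\{\re s\ge-\gamma/2\}$ of real linear combinations of the functions $(s+\lambda)^{-2}L_b(s)$, $b\in\R$.
\end{Lemma}

\begin{proof}
Let $E=L^1((0,\infty),e^{\gamma t/2}\mathrm{d}t)$. Convergence in $E$ implies uniform convergence of the Laplace transforms on the half plane. By the Hahn--Banach theorem and the injectivity of the sine transform, the functions $e^{-\lambda t}\sin bt$ span a dense subspace of $E$.

Choose $q\in C_c^\infty(0,\infty)$ close to $\gamma e^{-\gamma t}$ in $E$. Then approximate $e^{-2\mu t}*(\p_t+\lambda)^2q\in E$ by an element of this subspace. We take Laplace transforms and multiply by the bounded function $(s+2\mu)/(s+\lambda)^2$. The claim follows from \eqref{eq:Lb}.
\end{proof}

Let $\mathcal{P}v$ be the input obtained from $v$ by keeping the main components and replacing each relay component by $\cN_r[v]$.

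\begin{Proposition}\label{prop:net}
Let $\av_i,\dv_i\in\R^n$ and $b_i\in\R$ be given for $i\le N$, and set
\[
q[v]=\gamma(\p_t+\gamma)^{-1}\sum_{i\le N}\dv_i\cF_i[v].
\]
There are main cells, relays, numbers $b_r$ and a field $\W_0$ such that, for all large $k$, the two maps with components
\[
\cN_r[v]-b_r\qquad\text{and}\qquad\cE_i[v]:=\cN_i[\mathcal{P}^2v]-b_i-\av_i\cdot q[v]
\]
are $\gamma^2$-small.
\end{Proposition}

\begin{proof}
By Lemmas~\ref{lem:span} and \ref{lem:filter}, there are finitely many $(x_r,\tau_r,n_r,b_r)$ and real numbers $c_r$ such that
\begin{equation}\label{eq:target}
\sum_rc_r\Gamma_{ir}\Gamma_{rj}\frac{L_{b_r}(s)}{(s+\lambda)^2}-\frac\gamma{s+\gamma}\,\av_i\cdot\dv_j,\qquad i,j\le N,
\end{equation}
is as small as we wish, uniformly for $\re s\ge-\gamma/2$. Since $L_{-b}=-L_b$, we may assume $c_r>0$. After a small displacement, the points $x_r$ are distinct. We fix these data so that \eqref{eq:target}, applied to $(\cF_j[v])_{j\leq N}$, defines a $\gamma^2/2$-small map.

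Let $\Lambda$ be a large number. We apply Proposition~\ref{prop:point} with
\[
s_i=\Lambda,\qquad s_r=\Lambda c_r,\qquad\xi_r=\Lambda^{-2}n_r,\qquad\delta_1=\Lambda^{-2}.
\]
In this proof $O(\epsilon)$ denotes a $c\epsilon$-small map, with $c$ independent of $\Lambda$. For a suitable choice of the constants $b_j^\circ$ we have
\begin{align}
\cN_i[v]&=b_i+\Lambda\sum_rc_r\Gamma_{ir}\,\cI\big(\cF_r[v]-g(b_r)\big)+O(\Lambda^{-2}),\label{eq:Ni}\\
\cN_r[v]&=b_r+\Lambda^{-1}w_r+\Lambda^{-1}\sum_{r'\ne r}c_{r'}\Gamma_{rr'}\,\cI\big(\cF_{r'}[v]-g(b_{r'})\big)+O(\Lambda^{-2}).\label{eq:Nr}
\end{align}
Here $w_r=\sum_{j\le N}\Gamma_{rj}\cI\cF_j[v]=O(1)$ is independent of $x$ and depends only on the main components of $v$.

We shall use the following rule. If $w=O(1)$ is independent of $x$ and $e=O(\epsilon)$, then $\langle\cF[w+e]\rangle_r=\cF[w]+O(\epsilon)$. It follows from \eqref{eq:second}, because $\langle\cM e(t)\rangle_r\le c\tn{e}_{*,t}\le c\epsilon$ for every $t$.

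By \eqref{eq:Nr}, $\cN_r[v]=b_r+O(\Lambda^{-1})$. This proves the first assertion for large $\Lambda$. By the rule, it also gives $\cF_r[\mathcal{P}v]=g(b_r)+O(\Lambda^{-1})$. Inserting this in \eqref{eq:Nr} yields
\[
(\mathcal{P}^2v)_r=b_r+\Lambda^{-1}w_r+O(\Lambda^{-2}).
\]
The rule and the bound for $D^2\cF$ now imply
$\cF_r[\mathcal{P}^2v]=g(b_r)+\Lambda^{-1}L_{b_r}w_r+O(\Lambda^{-2})$.
Hence \eqref{eq:Ni} gives
\[
\cN_i[\mathcal{P}^2v]=b_i+\sum_{j\le N}\sum_rc_r\Gamma_{ir}\Gamma_{rj}\,\cI^2L_{b_r}\cF_j[v]+O(\Lambda^{-1}).
\]
In view of \eqref{eq:target}, the second assertion follows for large $\Lambda$.
\end{proof}

\section{Invariant manifold}

In this section we prove Theorem~\ref{thm:main}. The argument is a Lyapunov--Perron construction of the kind used for equations with small memory terms, cf.\ \cite{Chicone}.

\subsection{Construction of the reduced equation}\label{sec:LP}

We extend $X$ to a smooth, compactly supported field on $\R^n$ with $X(y)\cdot y>0$ for $|y|=2$. Let $\pi:\R^n\to3\Ball$ be smooth, with bounded derivatives, and equal to the identity on $2\Ball$. We fix $\nu>0$ such that
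\[
\nu\sup|X|\le\tfrac12,\qquad\nu\Lip(X\circ\pi)\le\tfrac1{32}.
\]
For any $\delta_0>0$ there is a finite sum
\[
Y(y)=\sum_{i\le N}\dv_i\,g(b_i+\av_i\cdot y)\qquad\text{with}\qquad\|Y-\mathrm{id}-\nu X\|_{C^1(3\Ball)}\le\delta_0 .
\]
This is the universal approximation theorem \cite{Hornik}. Indeed, suppose that a compactly supported distribution annihilates all functions $g(b+\av\cdot y)$. The Fourier transform of $g$ has no zeros, so the image of the distribution under every map $y\mapsto\av\cdot y$ vanishes. Hence its Fourier transform is zero, and the Hahn--Banach theorem applies.

We shall choose first $\delta_0$ and then $\gamma$ small. The cells are given by Proposition~\ref{prop:net}, and the force by \eqref{eq:force}. In this subsection, $c$ depends only on $X$, $\pi$ and the fluid, while $c_Y$ may also depend on the coefficients of $Y$. Neither depends on $\gamma$ or on the cells.

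Let $y_0\in2\Ball$. We consider pairs $(v,p)$ on $(-\infty,0]$, where $v\in\cV$ and $p$ is an $\R^n$-valued function with $|p|\le1$. We set $y(t)=y_0+\gamma\int_0^tp\dd s$ and define
\begin{equation}\label{eq:LP}
v_i^+=b_i+\av_i\cdot\pi(y)+\cE_i[v],\qquad v_r^+=\cN_r[v],\qquad p^+=\sum_{i\le N}\dv_i\cF_i[v^+]-\pi(y).
\end{equation}
The input $v^+$ is bounded in $W^{1,\infty}$ by a constant multiple of $k^{2\sigma}$. So it belongs to $\cV$ for large $k$.

With $w_i=b_i+\av_i\cdot\pi(y)$ we can write $p^+=\nu X(\pi(y))+R$, where
\[
R=(Y-\mathrm{id}-\nu X)(\pi(y))+\sum_i\dv_i\big(\cF[w_i]-g(w_i)\big)+\sum_i\dv_i\big\langle\cF[w_i+\cE_i]-\cF[w_i]\big\rangle_i .
\]
To estimate the second term at time $t$, we apply Lemma~\ref{lem:F} to the constant $w_i(t)$ and the perturbation $e=w_i-w_i(t)$. We note that $\cM e(t)\le\frac3\lambda\cM w_i'(t)$, and similarly for differences. Moreover, $|w_i'|\le c_Y\gamma$ and $|\hat w_i'|\le c_Y\gamma(|\hat p|+|\hat y|)$. For the third term we use \eqref{eq:second} and $\langle\cM\cE_i\rangle_i\le c\gamma^2$. Pointwise in time, this gives
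\begin{equation}\label{eq:R}
|R|\le\delta_0+c_Y\gamma,\qquad
|\hat R|\le(c\delta_0+c_Y\gamma)|\hat y|+c_Y\gamma(\cM\hat p+\cM\hat y)+c_Y\sum_i\langle\cM\hat\cE_i\rangle_i .
\end{equation}
In particular $|p^+|\le3/4$.

We use the complete metric $\mathfrak{d}=\tn{\hat p}_0+\gamma\tn{\hat v}_{*,0}$. Since $\theta\ge\gamma/4$, Young's inequality gives
\[
\tn{\hat y}_0\le2\gamma^{-1/2}|\hat y_0|+4\tn{\hat p}_0 .
\]
From \eqref{eq:R} and Proposition~\ref{prop:net} we obtain, for small $\delta_0$ and $\gamma$,
\[
\mathfrak{d}^+\le\big(\tfrac1{32}+c\delta_0+c_Y\gamma\big)\tn{\hat y}_0+c_Y\gamma\,\mathfrak{d}
\le\tfrac1{16}\tn{\hat y}_0+\tfrac14\mathfrak{d}\le\tfrac12\mathfrak{d}+\gamma^{-1/2}|\hat y_0| .
\]
Thus \eqref{eq:LP} has a unique fixed point $(v^{y_0},p^{y_0})$, which does not depend on $\theta$. Two fixed points satisfy
\begin{equation}\label{eq:LPlip}
\mathfrak{d}+\tn{\hat y}_0\le c\gamma^{-1/2}|\hat y_0|.
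\end{equation}
The function $p^{y_0}$ is continuous. We define
\[
Z(y_0)=\nu^{-1}p^{y_0}(0),\qquad\kappa=\gamma\nu .
\]
Evaluating \eqref{eq:R} at $t=0$ and using \eqref{eq:LPlip}, we find on $2\Ball$
\begin{equation}\label{eq:ZX}
\sup|Z-X|+\Lip(Z-X)\le\nu^{-1}\big(c\delta_0+c_Y\gamma^{1/2}\big).
\end{equation}
We now fix $\delta_0$ and then $\gamma$ so small that the right-hand side is at most $\delta$ and that $\Lip(\kappa Z)\le\gamma/16$. We also require that $Z$ points strictly inward on $\p\Ball$, and that $p^+\cdot y>0$ whenever $|y|=2$.

By the last property, the path $y$ of a fixed point stays in $2\Ball$ for $t\le0$. Hence $\pi(y)=y$ and $y'+\gamma y=\gamma\sum_i\dv_i\cF_i[v]$, that is, $y=q[v]$. Moreover, $\mathcal{P}v=v$. The definition of $\cE_i$ now shows that $v=\cN[v]$. We have thus obtained a strong solution of \eqref{eq:model} on $(-\infty,0]$, and we set
\[
\Theta(y_0)=(\uu,\CC)(0).
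\]
By Proposition~\ref{prop:avg} with $m=2$, this map is bounded in $C^{3+\sigma}\times C^{2+\sigma}$.

If a fixed point is restricted to $(-\infty,t]$ and translated in time, it becomes the fixed point belonging to $y(t)$. Therefore $y'=\kappa Z(y)$ and $(\uu,\CC)(t)=\Theta(y(t))$ for $t\le0$. We apply this to the end point of an arbitrary orbit segment of $\kappa Z$ in $\Ball$. By uniqueness for the ordinary differential equation, we obtain assertion (i).

\subsection{Regularity of the manifold}

From now on all parameters are fixed, and $C$ may depend on any of them. We first record that approximate solutions are close to the manifold.

\begin{Lemma}\label{lem:stab}
Let $v\in\cV$ and $|p|\le1$. Assume that $y=y_0+\gamma\int_0^tp\dd s$ stays in $2\Ball$ for $t\le0$. Then
\[
\tn{v-v^{y_0}}_{*,0}\le C\Big(\tn{v-\cN[v]}_{*,0}+\tn{p+y-\textstyle\sum_i\dv_i\cF_i[v]}_0\Big).
\]
\end{Lemma}

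\begin{proof}
We have $v_i^+=\cN_i[\mathcal{P}^2v]+\av_i\cdot(y-q[v])$ and
\[
y-q[v]=\gamma(\p_t+\gamma)^{-1}\Big(p+y-\sum_i\dv_i\cF_i[v]\Big).
\]
The maps $\cN$ and $\cF_i$ are Lipschitz. Hence the distance between $(v,p)$ and $(v^+,p^+)$ is bounded by the right-hand side of the claim. It remains to use that \eqref{eq:LP} is a contraction.
\end{proof}

\emph{The map $\Theta$ is bi-Lipschitz.} For two fixed points and $t\le0$, estimates \eqref{eq:strongLip} and \eqref{eq:LPlip} and the equation for $\hat z$ give
\begin{equation}\label{eq:ptw}
\|\hat z(t)\|_{H^2}+\|\hat\Sb(t)\|_2+\|\hat\W(t)\|_2\le C\tn{\hat v}_{*,t}\le Ce^{\theta|t|}|\hat y_0| .
\end{equation}
For $\rho=0$, the bound for $\hat\W(t)$ comes from the Stokes estimate $\|\hat\uu(t)\|_2\le C\|\hat\BB(t)\|_2$. In particular, $\Theta$ is Lipschitz.

Conversely, let $y_0,\tilde y_0\in\Ball$, and continue the two fixed points of $\cN$ to $t>0$ as in the proof of (i). Since $\hat v_j=\xi_j\cdot\hat\W$ and $\hat\W=k\hat\uu-\alpha^{-1}\hat\U$, Lemma~\ref{lem:rem} and \eqref{eq:strongLip} yield
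\[
\tn{\hat v}_{*,T}\le ck\tn{\hat\uu}_T+ck^{-1/4+2\sigma}\tn{\hat v}_{*,T}.
\]
For large $k$ the last term is absorbed. We take $\theta=\gamma/2$ and split $\tn{\hat\uu}_T$ at $t=0$. Using $y=q[v]$ and \eqref{eq:uniq}, we get
\[
e^{-\gamma T/16}|\hat y_0|\le|\hat y(T)|\le C\tn{\hat\uu}_T\le Ce^{-\gamma T/2}|\hat y_0|+C_T\|\Theta(y_0)-\Theta(\tilde y_0)\|_2 .
\]
For large $T$ this is the desired lower bound.

\medskip
\emph{The field $Z$ is of class $C^1$.} Consider the fixed points belonging to $y_0^\pm\in2\Ball$, where $\epsilon=|y_0^+-y_0^-|\le1$. We denote averages of corresponding quantities by the superscript $\mathrm{av}$. At each time, $\W$, $\Sb$ and $z$ are uniformly bounded in $C^{2+\sigma}$, $C^{1+\sigma}$ and $C^3$, respectively. We interpolate with \eqref{eq:ptw} for $\theta=\gamma/4$. This gives some $\vartheta\in(0,1)$ such that
\[
\|\hat\Xi(t)\|_\infty+\|\na\hat\Sb(t)\|_\infty\le C\big(\epsilon e^{\gamma|t|/4}\big)^\vartheta,\qquad t\le0.
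\]
In addition, $\tn{\hat\Xi}_0\le C\epsilon$ for $\theta=\gamma/4$. It follows that
\begin{equation}\label{eq:quad}
\tn{\,|\hat\Xi|\,(|\hat\Xi|+|\na\hat\Sb|)\,}_0\le C\epsilon^{1+\vartheta}\qquad\text{for }\theta=\gamma/2 .
\end{equation}
Since $v_j=\xi_j\cdot\W$, we may add $\cJ v$ and its first two derivatives to the list $\Xi$ here.

In the rest of the argument $\theta=\gamma/2$. The average of the amplitudes satisfies
\[
(\p_t+\lambda+\ii\cJ v^{\rm av})z^{\rm av}=1-\tfrac\ii4(\cJ\hat v)\hat z .
\]
By \eqref{eq:quad}, the difference $z^{\rm av}-z[\cJ v^{\rm av}]$ is therefore $O(\epsilon^{1+\vartheta})$, together with its time derivative and two space derivatives.

The sources in \eqref{eq:WS} are smooth functions of $\Xi$, and the average of the transport terms is $(\uu^{\rm av}\cdot\na)\Sb^{\rm av}+\frac14(\hat\uu\cdot\na)\hat\Sb$. Hence, by Taylor's formula and \eqref{eq:quad}, the pair $(\W^{\rm av},\Sb^{\rm av})\in\cW_1$ solves \eqref{eq:lin}, \eqref{eq:WS} for the input $v^{\rm av}$, up to errors $O(\epsilon^{1+\vartheta})$ in $\FF_1$ and $\FF_2$. By \eqref{eq:energy}, it is within $O(\epsilon^{1+\vartheta})$ of its image under the contraction of Proposition~\ref{prop:avg}, and hence also of the fixed point. We conclude that
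\[
\tn{v^{\rm av}-\cN[v^{\rm av}]}_{*,0}\le C\epsilon^{1+\vartheta}.
\]

Furthermore, by Lemma~\ref{lem:F},
\[
\Big|p^{\rm av}+y^{\rm av}-\sum_i\dv_i\cF_i[v^{\rm av}]\Big|\le C\sum_i\langle(\cM\hat v_i)^2\rangle_i .
\]
By \eqref{eq:LPlip} for the weight $\gamma/4$, the right-hand side is $O(\epsilon^2)$, both in $\tn{\cdot}_0$ and at $t=0$. Lemma~\ref{lem:stab} now shows that $v^{\rm av}$ is within $O(\epsilon^{1+\vartheta})$ of the fixed point belonging to $y_0^{\rm av}$. Evaluating $\cF_i$ at $t=0$, we arrive at
\[
\big|Z(y_0^+)+Z(y_0^-)-2Z(y_0^{\rm av})\big|\le C\epsilon^{1+\vartheta}.
\]
By the characterization of H\"older spaces through second differences \cite[Chapter V]{Stein}, we have $Z\in C^{1+\vartheta}(\Ball)$. Then \eqref{eq:ZX} gives $\|Z-X\|_{C^1(\Ball)}\le\delta$.

\subsection{Exponential attraction}

Let $(\uu_0,\CC_0)$ be close in $\cX$ to $\Theta(y_*)=(\uu_*,\CC_*)$. We choose $y_*\in\Ball$ so that this distance is at most twice the distance to $\Theta(\Ball)$. We apply Proposition~\ref{prop:avg} with $m=1$ and the jump
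\[
h=\alpha^{-2}\big(\uu_0-\uu_*,\ (\CC_0-\CC_*)/c_*\big),
\]
omitting the first component if $\rho=0$.

We extend $v^{y_*}$ to a solution of $v=\cN^h[v]$ on $\R$. By Proposition~\ref{prop:point}, the Lipschitz constant of $\cN^h-\cN^\circ$ is at most $\Lambda^{-2}\le1/2$. For inputs that agree up to time $T$, the Lipschitz constant of $\cN^\circ$ on $(-\infty,T+t_1]$ is at most $Ct_1$, because of the time integration $\cI$. So the contraction principle extends $v$ in steps of a fixed length. By \eqref{eq:closure}, we obtain a global strong solution with the data $(\uu_0,\CC_0)$. By Lemma~\ref{lem:rem}, it is uniformly bounded in $\cX$ and satisfies (iii).

Set $y=q[v]$ and $p=y'/\gamma$, and let $\theta=\gamma/2$. Proposition~\ref{prop:avg} gives
\[
\tn{v-\cN[v]}_{*,T}\le Ce^{-\gamma T/2}\|h\|_2,\qquad T\geq0 .
\]
Suppose that $|y|\le2$ and $|p|\le1$ up to time $T\ge0$. Then Lemma~\ref{lem:stab}, translated to time $T$, applies with vanishing second term. Together with Proposition~\ref{prop:avg} it yields
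\begin{equation}\label{eq:attr}
|y'(T)-\kappa Z(y(T))|+\|(\uu,\CC)(T)-\Theta(y(T))\|_2\le Ce^{-\gamma T/2}\|h\|_2 .
\end{equation}
Recall that $|\nu Z|\le3/4$ and that $Z$ points strictly inward on $\p\Ball$. For small $h$, estimate \eqref{eq:attr} therefore keeps $|p|<1$ and $y\in\Ball$ for positive times. By continuity, \eqref{eq:attr} holds for all $T\ge0$. For $t\ge1$ the path $y$ stays in a fixed compact subset of the interior of $\Ball$.

Finally, we extend $\kappa Z$ to $\R^n$ with Lipschitz constant $\gamma/16$. The equation
\[
w(t)=-\int_t^\infty\big(\kappa Z(y+w)-y'\big)\dd s
\]
defines a contraction in the norm $\sup_{t\ge0}e^{\gamma t/2}|w(t)|$. Its solution satisfies $|w(t)|\le Ce^{-\gamma t/2}\|h\|_2$. The path $y+w$ is an orbit of $\kappa Z$, and it lies in $\Ball$ for $t\ge1$ if $h$ is small. Since $\Theta$ is Lipschitz, \eqref{eq:attr} implies (ii). This completes the proof of Theorem~\ref{thm:main}.\qed

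\section{Strange attractors}

It remains to prove Corollary~\ref{cor:chaos}. We embed a relatively compact trapping neighbourhood of $\mathcal{K}$ in the interior of a ball $\Ball\subset\R^n$. On a tubular neighbourhood we lift the vector field by the normal connection and add a linear contraction along the fibres. Then we extend it to an inward pointing field $X$ on $\Ball$. The set $\mathcal{K}$ is a hyperbolic attractor of $X$.

We apply Theorem~\ref{thm:main} with $\delta$ so small that Lemma~\ref{lem:ss} provides a hyperbolic attractor $\mathcal{K}_Z$ of $Z$. By interpolation, $\Theta$ is a homeomorphism onto its image in $\cX$. By (i), it conjugates the flow of $\kappa Z$ on $\mathcal{K}_Z$ to the flow of \eqref{eq:model} on $\Theta(\mathcal{K}_Z)$. This gives the orbit equivalence and the entropy bound.

Now consider data close to $\Theta(\mathcal{K}_Z)$. By \eqref{eq:uniq}, the solution is still close to this set in $L^2$ at time $1$. Since $\Theta$ is bi-Lipschitz, the point $y(1)$ in (ii) lies in the basin of $\mathcal{K}_Z$. Hence the solution converges to $\Theta(\mathcal{K}_Z)$.

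The geodesic flow of a closed hyperbolic manifold of dimension $N+1$ is an example of $\mathcal{K}$ with positive entropy and dimension $2N+1$. For the last assertion of the corollary, we apply the same argument to a field $X$ with $N$ hyperbolic sinks.\qed

\section{Conclusion}

We have shown that a steady smooth force can impose any finite-dimensional dissipative dynamics, up to a small error, on a Peterlin, Oldroyd-B or FENE-P fluid, see Theorem~\ref{thm:main}. In particular, these models have strange attractors of arbitrary dimension with open basins of attraction, see Corollary~\ref{cor:chaos}. Inertia, stress diffusion, walls and strong stretching of the polymers are all unnecessary for this. The mechanism uses only the transport of the stress and the first normal stress difference.

Several questions remain open. The cells occupy a small region, which suggests that the result extends to bounded domains with the boundary conditions of \cite{BLL}. This would require a version of Lemma~\ref{lem:lin} near walls that is uniform in $\e$. It would also be interesting to know whether the force can be chosen so that all weak solutions approach the chaotic set or other invariant sets in the manifold, and whether chaos can be proved for a single-scale force at large Weissenberg number.

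\end{document}
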